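# A deterministic self-organized critical system that reproduces the Oslo rice pile exactly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that de Sousa Vieira's deterministic train automaton, with a suitable periodic and piecewise linear relaxation function, has exactly the avalanche statistics of the stochastic Oslo rice pile. A single rule and a single uniform initial condition serve for all pile sizes. We also find the complete Liapunov spectrum. For every bounded relaxation function, including the original sawtooth, we prove power-law lower bounds on the avalanche distribution along every orbit.

---

Self-organized criticality (SOC) was proposed by Bak, Tang and Wiesenfeld [1] as a route to power laws in slowly driven systems. Its appearance in piles of elongated rice [2] led Christensen *et al.* [3] to the Oslo model, in which a critical slope is drawn at random after each toppling. Paczuski and Boettcher [4] mapped this model to an interface pulled through a random medium. They conjectured that the train model of earthquakes [5], which contains no randomness, is in the same universality class.

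De Sousa Vieira [6] replaced the differential equations of the train by a continuous cellular automaton. With a sawtooth relaxation function, her simulations gave a size exponent $\tau\approx1.54$ and an avalanche dimension $D\approx2.20$, close to the Oslo values. She reported the same behavior for other periodic functions, and concluded that stochastic SOC can be reproduced by a deterministic chaotic system.

The Oslo side of this comparison is now better understood. Dhar [7] characterized the stationary state, and Grassberger, Dhar and Mohanty [8] measured $\tau=1.5556(5)$ and $D=2.250(2)$. For the deterministic side the evidence has remained numerical, and the assignment to the Oslo class has been questioned (see Sec. IV of [9]). The later mappings of trains to sandpiles and interfaces [10,11] put random friction into the train. De Los Rios, Valleriani and Vega [12] replaced the noise of the Bak–Sneppen model by chaotic maps, including the doubling map used below, but their initial values were random and their comparison was numerical. Heavy-tailed avalanches have recently been proved for activated random walk [13], which is stochastic.

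Here we turn the agreement of exponents into an identity of distributions. We keep the algorithm of [6] and give a periodic relaxation function for which it reproduces all joint statistics of Oslo avalanches. Attaching a chaotic number generator to each Oslo site would be easy, but this automaton has no place for one. A block carries only its force, the threshold is fixed, and whatever a block loses goes to its neighbors. Moreover, all blocks start alike and obey the same rule. We show that the first event divides the chain into two kinds of blocks, which isolate the generators from one another, and gives each generator a different seed. To our knowledge this is the first proof that a deterministic automaton of this type is in the Oslo class.

Our relaxation function is designed for the purpose. We do not prove the equivalence for the sawtooth or for the differential equations, nor do we compute the Oslo exponents. For the sawtooth we prove one side of SOC, a power-law lower bound.

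The automaton has $N$ blocks with forces $f_1,\dots,f_N$. We shift the forces so that the threshold is $0$. Given a relaxation function $\phi<0$ and a number $\delta f>0$, it evolves as follows.

(1) Begin with all $f_i<0$.

(2) Start an event by setting $f_1=\delta f$.

(3) Every block with $f_i\ge0$ slips. Its force becomes $\phi(f_i)$, and each neighbor gains half of the drop $f_i-\phi(f_i)$.

(4) Repeat (3) until all forces are negative, and return to (2).

Half of the drop of block 1 goes to the driver. The other end is free, as in [6], so block $N$ passes its whole drop to block $N-1$. We use parallel update. Since $\phi<0$, only odd blocks slip at the odd steps of an event, and only even blocks at the even steps. The size $s$ of an event is its number of slips, and its duration $T$ is its number of steps.

The Oslo pile has $L$ sites with slopes $z_j\ge0$ and critical slopes $z_j^c\in\{1,2\}$. Adding a grain raises $z_1$ by one. At each step all sites with $z_j>z_j^c$ topple, and a toppling at $j$ subtracts column $j$ of a matrix $A$ from $z$. This matrix is tridiagonal, with off-diagonal entries $-1$ and diagonal $(2,\dots,2,1)$. With $\mathbf 1=(1,\dots,1)$, it satisfies

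$$
(A^{-1})_{ij}=\min(i,j),\qquad A\mathbf 1=e_1. \tag{1}
$$

After each toppling the critical slope of that site is redrawn by a fair coin. We write $s_O$ and $T_O$ for the size and duration of an Oslo avalanche. A *$k$-history* records the slopes at a moment of rest, and the sites that topple at each step of the next $k$ avalanches.

To define our function, write each real number as $x=m+r$, with integer *level* $m$ and *residue* $-0.05\le r<0.95$. We abbreviate this to $x=(m,r)$. Let $0<a\le0.05$ be a parameter, and let $\{\cdot\}$ denote the fractional part. For $m=0,1,2,3$ set

$$
\phi(x)=\begin{cases}
m-4+g(r), & r<0.05, & \text{(I)}\\
m-8, & 0.05\le r<0.5, & \text{(II)}\\
-1+r-4a(r-0.5), & m=3,\ 0.5\le r<0.7, & \text{(III)}\\
(m \bmod 2)-2+r, & \text{otherwise}, & \text{(IV)}
\end{cases} \tag{2}
$$

where $g(r)=\{20r\}/10-0.05$. Extend $\phi$ with period 4. It has finitely many linear pieces per period, satisfies $-8\le\phi<0$, and does not depend on $N$. In the variable $\theta=10r+1/2$, the map $g$ is the doubling map $\theta\mapsto\{2\theta\}$.

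**Theorem 1.** *Take the function (2), any $\delta f\in[0.55,0.7]$, $N=2L+1$, and initial forces $f_i=-0.6+\eta_i$ with $|\eta_i|\le0.01$.*

*(a) From the second event on, the automaton runs an Oslo pile with a deterministic sequence of critical slopes. Block $2j$ slips at step $2n$ of an event exactly when site $j$ topples at step $n$ of the corresponding avalanche. Moreover,*

$$
T=2T_O+1,\qquad 2s_O+1\le s\le 3s_O+1. \tag{3}
$$

*(b) Let $\eta=0$, so that all blocks start with the same force. For almost every $a$, and for at least one computable $a$, the following holds for all $L$ and $k$: the long-run frequency of each $k$-history equals its probability in the stationary stochastic Oslo model.*

*(c) For every $a$, the same conclusion holds for almost every $\eta$.*

Thus the slips of the even blocks have exactly the Oslo distribution in space and time. By (3), counting the odd blocks as well changes sizes and durations only by bounded factors. Any exponent that describes the tails or moments of Oslo sizes and durations therefore has the same value for the automaton. Part (c) shows that the behavior survives perturbations of the initial state whose amplitude does not shrink with $L$.

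The proof has four steps. We first describe the states in which the automaton acts as a rice pile. Call a state with all forces negative *organized* if:

- the even blocks have $f_{2j}=(z_j-2,\,w_j)$, with $z_j\in\{0,1,2\}$ and $-0.05\le w_j<0.05$;
- the odd blocks have $f_{2j+1}=(-1,\rho_j)$ for $1\le j\le L$;
- with $w_{L+1}=0$, the numbers $C_j=\rho_j+(w_j+w_{j+1})/2$ lie in $[0.75,0.89]$ for $j<L$, and $C_L\in[0.55,0.65]$.

Nothing more is required of $f_1$, which rule (2) of the algorithm overwrites. Define $z_j^c=1$ if $w_j\ge0$, and $z_j^c=2$ otherwise. Then $f_{2j}\ge0$ if and only if $z_j>z_j^c$.

**Lemma 1.** *An event that starts from an organized state performs one Oslo avalanche on $z$, as described in Theorem 1(a). Each toppling at $j$ replaces $w_j$ by $g(w_j)$. The final state is organized, with the same $C_j$.*

*Proof.* At step 1, block 1 goes from $(0,\delta f)$ to $(-2,\delta f)$ by (IV). Block 2 gains 1, so a grain is added to $z_1$.

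Suppose that before some even step all $z_j\le4$, and the odd blocks are at their rest levels: $-2$ for block 1 and $-1$ for the others. An unstable block $2j$ has level at most 2 and slips by (I). Its level falls by 4, its residue becomes $g(w_j)$, and each neighbor gains

$$
2+\tfrac12\,[\,w_j-g(w_j)\,].
$$

This leaves all the $C_j$ unchanged. It also preserves the sum of $w_1/2$ and the residue of block 1. Hence the odd neighbors of the slipping blocks are in the following states:

- an interior block has level 1 or 3, according as one or two neighbors slipped, and residue in $(0.7,0.94]$;
- block $N$ has level 1 and residue in $(0.52,0.68)$;
- block 1 has level 0 and residue in $(0.5,0.75)$.

All of them slip by (IV) at the next step and return to their rest levels. Each drops by exactly 2 for each neighbor that slipped. The even blocks therefore receive only integers, and their residues are undisturbed.

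Over the two steps, a slip of block $2j$ changes $z_j$ by $-4+1+1=-2$ and raises each adjacent slope by 1. For $j=L$ the change of $z_j$ is $-4+1+2=-1$. This is one parallel Oslo step. The bound $z_j\le4$ persists, because a stable site has $z_j\le2$ and gains at most 2, while a toppling site has no net gain. Oslo avalanches end, by Eq. (6) below, so the final state is organized.

Each Oslo step takes two steps of the automaton. A step with $n$ topplings causes between $n$ and $2n$ slips of odd blocks. Adding the initial slip of block 1 gives (3). ∎

Next we show that the chain organizes itself. Put $\gamma_0=0$ and

$$
\gamma_j=a\,(0.2+\gamma_{j-1}+\eta_{2j}+2\eta_{2j+1}),\qquad 1\le j\le L. \tag{4}
$$

By induction, $0<\gamma_j\le0.0125$.

**Lemma 2.** *The first event ends in an organized state with $z=(0,1,\dots,1)$, $w_j=\gamma_j$ for $j<L$, and $w_L=2\gamma_L$.*

*Proof.* Initially $f_i=(-1,\,0.4+\eta_i)$. Define

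$$
\alpha_j=0.4+\eta_{2j}+\gamma_{j-1}\in[0.39,0.43],\qquad
\beta_j=0.4+\eta_{2j+1}+\alpha_j/2\in[0.58,0.63].
$$

Equation (4) says that $\gamma_j=2a(\beta_j-0.5)$.

We claim that at step $2j$ the only unstable block is $2j$. Its residue is $\alpha_j$, and its level is 0 if $j=1$ and 1 if $j>1$. For $j=1$ this holds because step 1 gives block 2 one unit.

Assume the claim for $j$. Block $2j$ slips by (II), so its level falls by 8 and its residue becomes 0. Each neighbor gains $4+\alpha_j/2$, and both slip at step $2j+1$.

The right neighbor is at $(3,\beta_j)$ and slips by (III) to $(-1,\beta_j-2\gamma_j)$. If $j<L$, it gives $2+\gamma_j$ to blocks $2j$ and $2j+2$, and the latter reaches $(1,\alpha_{j+1})$. If $j=L$, it gives $4+2\gamma_L$ to block $2L$.

If $j=1$, the left neighbor is at $(2,\delta f+\alpha_1/2)$, with residue in $[0.74,0.92]$. If $j>1$, it is at $(3,\rho_{j-1})$, where

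$$
\rho_{j-1}=\beta_{j-1}-2\gamma_{j-1}+\alpha_j/2\in[0.75,0.845].
$$

In both cases it slips by (IV), keeps its residue, returns to its rest level, and gives exactly 2 to each adjacent block.

After its slip, block $2j$ thus regains six levels in all: two from the left and four from the right. Its level stays negative, so it does not slip again. This proves the claim for $j+1$ when $j<L$, and shows that the event ends at step $2L+1$.

The final level is $-2$ for block 2 and $-1$ for the other even blocks, and the residues $w_j$ are as stated. Since $0<w_j\le0.025$, we have $C_j\in[0.75,0.87]$ for $j<L$. Finally, $C_L=\beta_L-\gamma_L\in[0.56,0.63]$. ∎

These two lemmas prove Theorem 1(a). Branches (II) and (III) are never used after the first event. Let $\theta_j=10w_j+1/2$ be the values at the end of that event. After $n$ topplings, site $j$ has critical slope

$$
\omega_j(n)=\begin{cases}1,&\{2^n\theta_j\}\ge1/2,\\ 2,&\text{otherwise}.\end{cases} \tag{5}
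$$

The sites read these binary digits at times that depend on the digits themselves, so well distributed digits are not obviously enough. The third step removes this difficulty. It is a pathwise form of Dhar's finite-memory theorem [7], and its proof uses the least action principle for sandpiles [14]. Let $K=L(L+1)$.

**Lemma 3.** *Consider an Oslo pile with stable initial slopes $z^0$ and arbitrary sequences $\omega_j(n)\in\{1,2\}$. Put $b=A^{-1}(2\cdot\mathbf 1-z^0)$, an integer vector with $0\le b_j\le K$. For $t\ge K$, the $k$-history that begins after $t$ avalanches equals $F(W_t)$, where*

$$
W_t=\big(\omega_j(t-b_j+l)\big)_{1\le j\le L,\ 0\le l\le K+k}
$$

*and the function $F$ depends only on $L$ and $k$.*

*Proof.* If $t$ grains have been added and $n$ is the vector of toppling counts, then $z=z^0+te_1-An$. By (1),

$$
d:=n+b-t\mathbf 1=A^{-1}(2\cdot\mathbf 1-z). \tag{6}
$$

Slopes are never negative, so $d_j\le K$ at all times, and every avalanche ends. At rest $z_j\le2$, so the value $d(t)$ after $t$ avalanches lies in $\{0,\dots,K\}^L$.

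Call an integer vector $n'\ge0$ admissible if $(z^0+te_1-An')_j\le\omega_j(n'_j)$ for every $j$. The vector $n(t)$ of counts after $t$ avalanches is admissible.

It is also the least admissible vector. Otherwise, consider the first step at which some count $n_j$ passes $n'_j$. Just before that step $n_j=n'_j$ and $n\le n'$, and at most $t$ grains have been added. Hence $z_j\le\omega_j(n'_j)$, and site $j$ could not have toppled.

For $t\ge K$, every $d\ge0$ corresponds to a nonnegative vector of counts. So $d(t)$ is the componentwise least $d\in\{0,\dots,K\}^L$ such that

$$
2-(Ad)_j\le\omega_j(t-b_j+d_j)\quad\text{for all }j.
$$

Thus $W_t$ determines $d(t)$, and with it the slopes, by a rule that does not involve $t$ or $z^0$. During the next $k$ avalanches, (6) keeps $n_j$ between $t-b_j$ and $t-b_j+K+k$. All the critical slopes that are consulted therefore belong to $W_t$. ∎

In the stochastic model, $W_t$ is uniformly distributed over its $2^{L(K+k+1)}$ values. The stationary law of a $k$-history is therefore the image of the uniform law under $F$. It remains to show that, in the automaton, all values of $W_t$ occur equally often.

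For this we use a standard second-moment argument from the theory of uniform distribution [15]. We make it effective in the manner of Turing's construction of normal numbers [16].

**Lemma 4.** *For almost every $a\in(0,0.05]$, and for some computable $a$ in this interval,*

$$
E_n(P,a):=\frac1n\sum_{t=1}^n e^{2\pi i\,2^tP(a)}\longrightarrow0
$$

*for every nonconstant polynomial $P$ with integer coefficients.*

*Proof.* If $P$ has degree $\nu$, then $|P^{(\nu)}|\ge1$, and $P'$ is constant when $\nu=1$. Van der Corput's lemma [17] then bounds $|\int e^{i\lambda P(a)}da|$ over any interval by $c_\nu|\lambda|^{-1/\nu}$, with $c_\nu=5\cdot2^{\nu-1}-2$. Since $2\pi(2^t-2^{t'})\ge2^t$ for $t>t'$, expanding the square gives

$$
\int_0^{0.05}|E_n(P,a)|^2\,da\le\frac1n+\frac{2c_\nu}{n^2}\sum_{t\ge1}t\,2^{-t/\nu}\le\frac{B_P}{n},
$$

where $B_P$ is an integer computable from $P$. List the polynomials as $P_1,P_2,\dots$, and set

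$$
G(a)=\sum_{l\ge1}\frac{2^{-l}}{B_{P_l}}\sum_{n\ge1}|E_{n^2}(P_l,a)|^2 .
$$

This function is integrable, hence finite almost everywhere. Where it is finite, $E_{n^2}\to0$ for every $P$. Then $E_n\to0$ too, because the summands are bounded and the ratio of consecutive squares tends to 1.

The mean of $G$ over a rational interval can be computed to any precision, since the integrals of the tails of the series have explicit bounds. Bisect $[0,0.05]$ repeatedly. At each stage one half has a mean no larger than that of its parent. So at stage $l$ we can effectively select a half whose mean exceeds that of its parent by less than $2^{-l}$.

The selected intervals shrink to a computable point $a$, and their means stay bounded. Each partial sum of $G$ is continuous, so its value at $a$ obeys the same bound. Thus $G(a)<\infty$. Finally $a\ne0$, because $G(0)=\infty$. ∎

*Proof of Theorem 1(b) and (c).* By (5), $W_t$ encodes the first $K+k+1$ binary digits of the coordinates of the point

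$$
X_t=\big(\{2^{t-b_j}\theta_j\}\big)_{1\le j\le L}.
$$

It suffices to show that $X_t$ is equidistributed in the unit cube. By Weyl's criterion [15], this holds if $e^{2\pi i\,h\cdot X_t}$ has time average zero for each nonzero integer vector $h$. Now $h\cdot X_t\equiv2^{t-K}\,h'\cdot\theta \pmod 1$, where $h'_j=2^{K-b_j}h_j$ is again a nonzero integer vector.

If $\eta=0$, Lemma 2 and (4) give

$$
\theta_j=\tfrac12+2(a+\dots+a^j)\quad(j<L),\qquad \theta_L=\tfrac12+4(a+\dots+a^L).
$$

These polynomials have distinct degrees. Hence $h'\cdot\theta$ is a nonconstant integer polynomial in $a$ plus a multiple of $1/2$, and the latter does not contribute for $t>K$. Lemma 4 proves (b), with the same values of $a$ for all $L$ and $k$.

For (c), fix $a$ and let $j$ be the largest index with $h_j\ne0$. By (4), $h'\cdot\theta$ is an affine function of $\eta$ in which $\eta_{2j+1}$ has a nonzero coefficient. By Borel's theorem, the sequence $2^tx$ is equidistributed modulo 1 for almost every $x$ [15]. So the required average vanishes for almost every $\eta$, simultaneously for the countably many $h$. ∎

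With the computable value of $a$ and a rational $\delta f$, a finite program specifies the entire system. We do not know a closed form for such an $a$.

We now turn to arbitrary bounded relaxation functions. These include the sawtooth of [6], which in our units is $\phi(x)=-\{ax\}$ with $a>1$. At its jumps we take the value $-1$, since the value $0$ would make a block slip forever. Let $\langle\cdot\rangle$ denote the lower limit of averages over events. All events are counted, including those that span the chain.

**Theorem 2.** *Suppose that $-H\le\phi<0$ and that every event ends. Put $\kappa=\delta f/(H+\delta f)$. For every $N$, every initial condition and every integer $1\le j\le N/2$,*

$$
\big\langle \mathbb 1[\text{block }j\text{ slips}]\big\rangle\ge\frac{\kappa}{j^2},\qquad
\big\langle\min(s,j^3)\big\rangle\ge\frac{\kappa j}{4},\qquad
\langle s\rangle\ge\frac{\kappa N}{2}. \tag{7}
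$$

*For the sawtooth every event does end, so (7) holds with $H=1$.*

In particular, no exponential or stretched exponential bound on the tail can hold uniformly in $N$. If the frequency of $s>x$ is at most $Cx^{1-\tau}$ for all $N$ and $x\geq 1$, the second inequality forces $\tau\le5/3$.

*Proof.* Here $A$ denotes the $N\times N$ matrix of the same form as before. A slip of block $i$ moves it by $\ell=(f_i-\phi(f_i))/A_{ii}$. Simultaneous slips are never adjacent, so we may perform them one at a time.

Let $f^+$ be the forces just after an event is started, and let $u\ge0$ be the displacements since then. The current forces are $f^+-Au$. Put $M=H+\delta f$. At the end of the event $(Au)_i\le M$ for every $i$. Indeed, a block that has not slipped has only gained force, while one that has slipped began at or below $\delta f$ and ends at or above $-H$. Summation by parts gives

$$
2u_j-u_{2j}=\sum_{i=1}^{2j-1}\min(i,2j-i)\,(Au)_i\le Mj^2 .
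$$

Since $u_{2j}\ge0$, it follows that

$$
2u_j-u_{2j}\le\min(2u_j,\,Mj^2). \tag{8}
$$

Let $V_t\ge t\,\delta f$ be the total force supplied by the driver in $t$ events. The forces at rest stay bounded, and $A^{-1}e_1=\mathbf 1$. So every block has total displacement $V_t+O(1)$ as $t\to\infty$. Averaging (8) yields

$$
\big\langle\min(2u_j,Mj^2)\big\rangle\ge\delta f, \tag{9}
$$

which implies the first inequality in (7).

To pass from displacements to sizes, let $U=\sum_iu_i=\sum\ell$, the last sum running over the slips of the event. Consider $Y=f^+\cdot u-\frac12u\cdot Au$. A slip increases $Y$ by

$$
\ell\,\phi(f_i)+\tfrac12A_{ii}\ell^2\ge\tfrac12\ell^2-H\ell .
$$

Initially $Y=0$, and at the end $Y\le U\delta f$ because $A$ is positive definite. Thus $\sum\ell^2\le2MU$. The Cauchy–Schwarz inequality $U^2\le s\sum\ell^2$ now gives $U\le2Ms$.

Since $\langle U\rangle\ge N\delta f$, the third inequality in (7) follows. The second follows from (9) and

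$$
\sum_{i\le j}\min(2u_i,Mi^2)\le\min(2U,Mj^3)\le4M\min(s,j^3).
$$

Finally, suppose that a sawtooth event never ends. The forces are bounded below and $A^{-1}$ has positive entries, so $u$ increases to a finite limit $u^\infty$. The drops then tend to zero. Every sufficiently late slip therefore starts from a force $x\in(0,1/a)$ and has drop $(1+a)x$. A block that slips infinitely often has limiting force 0.

Put $v=u^\infty-u$. At a late slip of block $i$ we have $(Av)_i=x$, so $v\cdot Av$ changes by $(a^2-1)x^2/A_{ii}>0$. But $v\cdot Av$ is nonnegative and tends to zero, a contradiction. ∎

No decaying upper bound on the tail can hold for all initial conditions. Take the sawtooth with the values $a=4$ and $\delta f=0.1$ used in [6], and the state $(-0.15,\dots,-0.15,-0.2)$. Each block but the last slips from $0.1$ to $-0.4$ and regains $0.25$, while the last slips from $0.05$ to $-0.2$. The state recurs, and every event spans the chain. Some restriction on the initial state, as in Theorem 1, is therefore needed for the sawtooth as well.

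Our last result concerns the Liapunov exponents, which were studied numerically in [6].

**Theorem 3.** *For the orbits in Theorem 1(b) and (c), the Liapunov exponents per event are $\ln2$ with multiplicity $L$, zero with multiplicity $L$, and $-\infty$ once. The largest exponent per slip satisfies*

$$
\frac{\ln2}{3L+1}\le\lambda_1\le\frac{\ln2}{2L+1}.
$$

*Per slip of the first block, it equals $\frac12\ln2$ for every $L$.*

*Proof.* The force $f_1$ is overwritten in each event, which gives the exponent $-\infty$. The variables $w_j$ and $C_j$ are linear coordinates for the other $2L$ forces. Equidistribution implies that no $\theta_j$ is a dyadic rational, so the orbit avoids the discontinuities of the dynamics.

By Lemma 1, the Jacobian over $t$ events is diagonal in these coordinates. Its entries are $2^{n_j(t)}$ for $w_j$ and 1 for $C_j$. Equation (6) gives $|n_j(t)-t|\le K$, which yields the spectrum.

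The same estimate gives $\langle s_O\rangle=L$, so $2L+1\le\langle s\rangle\le3L+1$ by (3). The largest exponent per slip is $\ln2/\langle s\rangle$. Block 1 slips once at the start of each event and once for each toppling of site 1, hence twice per event on average. ∎

The decay of $\lambda_1$ with system size, observed in [6], thus holds here as a $1/L$ law. For the sawtooth it was also reported that $\lambda_1$ vanishes when time is counted by slips of the first block. Theorem 3 shows that this is not a property of the Oslo class. In our automaton the decay comes entirely from sharing the clock among more blocks, and the rate of chaos per event is the same at every size.

## References

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] V. Frette *et al.*, Nature **379**, 49 (1996).

[3] K. Christensen *et al.*, Phys. Rev. Lett. **77**, 107 (1996).

[4] M. Paczuski and S. Boettcher, Phys. Rev. Lett. **77**, 111 (1996).

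[5] R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. **57**, 341 (1967); M. de Sousa Vieira, Phys. Rev. A **46**, 6288 (1992).

[6] M. de Sousa Vieira, Phys. Rev. E **61**, R6056 (2000); arXiv:cond-mat/9907201.

[7] D. Dhar, Physica A **340**, 535 (2004); arXiv:cond-mat/0309490.

[8] P. Grassberger, D. Dhar, and P. K. Mohanty, Phys. Rev. E **94**, 042314 (2016).

[9] A. C. Yadav, A. Quadir, and H. H. Jafri, *Finite-size scaling of critical avalanches*, arXiv:2203.14004.

[10] C. V. Chianca, J. S. Sá Martins, and P. M. C. de Oliveira, *Mapping the train model for earthquakes onto the stochastic sandpile model*, arXiv:0903.2787.

[11] S. Biswas, P. Ray, and B. K. Chakrabarti, *Equivalence of the train model of earthquake and boundary driven Edwards-Wilkinson interface*, arXiv:1305.3790.

[12] P. De Los Rios, A. Valleriani, and J. L. Vega, *Self-organized criticality driven by deterministic rules*, arXiv:cond-mat/9702068.

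[13] C. Hoffman, T. Johnson, M. Junge, and J. Meisel, arXiv:2605.00207; T. Johnson, M. Junge, and J. Meisel, arXiv:2609.31843.

[14] A. Fey, L. Levine, and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[15] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 1.

[16] V. Becher, S. Figueira, and R. Picchi, Theor. Comput. Sci. **377**, 126 (2007).

[17] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, Sec. 1.2.
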